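\documentclass[11pt]{llncs}
\usepackage{fullpage}
\usepackage{amsmath}

\newcommand{\LF}{\ensuremath{\mathit{LF}}}
\newcommand{\SA}{\ensuremath{\mathit{SA}}}
\newcommand{\LCP}{\ensuremath{\mathit{LCP}}}
\newcommand{\occ}{\ensuremath{\mathit{occ}}}
\newcommand{\first}{\ensuremath{\mathit{first}}}
\newcommand{\last}{\ensuremath{\mathit{last}}}

\begin{document}

\title{Optimal-Time Text Indexing in BWT-runs Bounded Space,\\
without Rank or Predecessor Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A repetitive text of length $n$ tends to have a small number $r$ of runs in its
Burrows-Wheeler Transform (BWT). Gagie, Navarro and Prezza showed that $O(r)$
words suffice to locate the $\occ$ occurrences of a pattern of length $m$ in
loglogarithmic time per pattern symbol and per occurrence, and that
$O(r\log(n/r))$ words suffice for the optimal time $O(m+\occ)$. Later proofs are
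shorter, but they still rely on rank or predecessor structures, and on large
alphabets they pay for them in time or in space. In this paper we derive both
results from one elementary index, whose only black box is a static hash table.
We replace each rank query of backward search by a walk along pointers between
blocks of the BWT, and show with a telescoping sum that a whole search follows
at most $2m$ pointers. The simpler proof also gives a stronger theorem: on every
integer alphabet, $O(r)$ words suffice to count in $O(m)$ and to locate in
$O(m+\occ)$ worst-case time.
\end{abstract}

\section{Introduction}

Collections of genomes or of document versions consist mostly of repeated
material, and a good index for them should grow with the new material only. A
standard way to measure it is the number $r$ of equal-symbol runs in the
Burrows-Wheeler Transform (BWT) \cite{BW94} of the text $T[1..n]$. M\"akinen et
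al.~\cite{MNSV10} showed how to {\em count} the occurrences of a pattern
$P[1..m]$ within $O(r)$ words. To {\em locate} them, that is, to list their
$\occ$ positions, they needed a sample whose size depends on $n$.

Gagie, Navarro and Prezza \cite{GNP17} removed that dependence. With $\sigma$
the alphabet size and $w$ the word size, their main results are as follows.
\begin{description}
\item[(A)] \cite[Thm.~1]{GNP17} For every integer $s\ge1$, an index of $O(rs)$
words counts in time $O(m\log\log_w(\sigma+n/r))$ and then locates in time
$O((1+\log\log_w(n/r)/s)\cdot\occ)$.
\item[(B)] \cite[Thms.~3 and 9]{GNP17} An index of $O(r\log(n/r))$ words locates
in time $O(m+\occ)$ and counts in time $O(m)$.
\end{description}
Their proof of (B) abandons backward search. It combines a block structure for
extracting text, Karp-Rabin fingerprints, z-fast tries, range minimum queries,
extended samplings of two arrays, and a separate trie for short patterns.
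Counting further requires grammars on differentially encoded arrays.

Three later works simplified these arguments. The journal version \cite{GNP20}
reaches optimal time with a second run-length index, built on metasymbols that
stand for several text symbols. This takes $O(r\log\log_w(\sigma+n/r))$ words,
which can exceed the space of (B) on large alphabets. Bannai, Gagie and I
\cite{BGI20} gave a very short way to obtain the first occurrence. Nishimoto and
Tabei \cite{NT21} introduced the {\em move structure}, which removes the
predecessor searches and leads to $O(r)$ words and $O(m\log\log_w\sigma+\occ)$
time. Table~\ref{tab:related} collects the bounds.

\begin{table}[t]
\begin{center}
\begin{tabular}{l|c|c|c}
Index & Space (words) & Count time & Further time to locate \\
\hline
Gagie et al.~\cite{GNP17}, (A) with $s=1$~ & $O(r)$
  & ~$O(m\log\log_w(\sigma+n/r))$~ & $O(\occ\log\log_w(n/r))$ \\
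Gagie et al.~\cite{GNP17}, (B) & $O(r\log(n/r))$ & $O(m)$ & $O(\occ)$ \\
Gagie et al.~\cite{GNP20} & ~$O(r\log\log_w(\sigma+n/r))$~ & $O(m)$ & $O(\occ)$ \\
Nishimoto and Tabei \cite{NT21} & $O(r)$ & $O(m\log\log_w\sigma)$ & $O(\occ)$ \\
{\bf This paper (Thm.~\ref{thm:main})} & $O(r)$ & $O(m)$ & $O(\occ)$
\end{tabular}
\end{center}
\caption{Counting and locating in space bounded in terms of $r$. Logarithmic
factors are taken to be at least 1.}
\label{tab:related}
\end{table}

After these works, one step is still not elementary: finding the first
occurrence of a given symbol in the current range of the BWT. On a constant
alphabet the answers can be tabulated. In general, one calls a rank structure
such as that of Belazzougui and Navarro \cite{BN15}, whose time
$O(\log\log_w\sigma)$ is optimal for arbitrary queries, or searches among the
runs of the symbol \cite{BGMNS24,Gag26}. Getting $O(m)$ time has then required
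a further layer, such as the metasymbols. Backward search does not ask arbitrary
queries, however, and we exploit this. Our contributions are the following.

\begin{enumerate}
\item We perform that step with a single loop over one array of pointers and one
hash table, in constant time amortized over the pattern. This gives counting in
$O(m)$ time and $O(r)$ words.
\item We obtain locating in $O(m+\occ)$ time within the same space, which implies
both (A) and (B). The proof needs no rank, select or predecessor structure, no
metasymbols, and no case distinction on $m$, $\occ$ or $\sigma$. To our
knowledge, the bound itself is new for general alphabets.
\end{enumerate}

Contribution 1 is obtained in Section~\ref{sec:count} by joining two known
ideas. Between two consecutive runs of a symbol we mark a place where the longest
common prefix array is minimum. These are the {\em thresholds} that Bannai et
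al.~\cite{BGI20} and Rossi et al.~\cite{MONI} use for matching statistics. We
use them as hash keys, and reach them as in Weiner's algorithm \cite{Wei73},
which climbs the suffix tree until it finds a link for the next symbol and
charges the climb to a loss of depth. Related uses of the suffix tree in backward
search, in space that depends on $n$, are due to Ohlebusch et al.~\cite{OGK10}
and to Belazzougui and Navarro \cite{BN14}. The new point is
Lemma~\ref{lem:first}: with fewer than $r$ keys and no suffix tree, the climb
finds the exact answer to the query.

Contribution 2 follows in Section~\ref{sec:locate}. The other three ingredients
are not ours: the move structure \cite{NT21} (Lemma~\ref{lem:move}), the passage
from one occurrence to the next \cite{KMP09,GNP17} (Lemma~\ref{lem:phi}), and the
tracking of the first occurrence \cite{PP18,BGI20}. We prove all three in full.
The remaining results of Gagie et al.~\cite{GNP17}, on packed patterns,
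extraction, suffix trees and grammars, are not treated here.

\section{Basic Concepts} \label{sec:basics}

The text $T[1..n]$ is a string over $[1..\sigma]$ whose last symbol, $\$$, is the
smallest one and occurs nowhere else. We work on a RAM with words of
$w=\Omega(\log n)$ bits, in which a symbol fits in a word, and measure space in
words. The only external result we use is perfect hashing \cite{FKS84}: a fixed
set of $t$ keys with associated values, each of $O(1)$ words, can be stored in
$O(t)$ words so that any lookup takes $O(1)$ worst-case time.

\subsection{Suffix Array, BWT and Backward Search}

The {\em suffix array} $\SA[1..n]$ lists the starting positions of the suffixes
of $T$ in lexicographic order. We call its indices {\em rows}, and we read $T$
cyclically, so that position $0$ means position $n$. Row $i$ spells the infinite
string $S_i=T[\SA[i]..n]\,T\,T\cdots$. Since $\$$ is unique,
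$S_1<S_2<\cdots<S_n$. We define $\LCP[i]$ as the length of the longest common
prefix of $S_{i-1}$ and $S_i$, with the convention $\LCP[1]=\LCP[n+1]=-1$.

The BWT is the string $L[1..n]$ with $L[i]=T[\SA[i]-1]$, and $r$ is its number of
{\em runs}, or maximal intervals of equal symbols. The permutation $\LF$ is
defined by $\SA[\LF(i)]=\SA[i]-1$, so that $S_{\LF(i)}=L[i]\,S_i$. The
{\em range} of a string $\alpha$ is the interval of the rows $i$ such that
$\alpha$ is a prefix of $S_i$. Three standard facts \cite{BW94,FM05} follow
directly from these definitions.

\begin{description}
\item[(F1)] $\LF$ maps the rows $i$ with $L[i]=c$, preserving their order, onto
the range of $c$. In particular, consecutive occurrences of $c$ in $L$ go to
adjacent rows.
\item[(F2)] If $p$ and $q$ are the first and last rows with $L[\cdot]=c$ in the
range of $\alpha$, then the range of $c\alpha$ is $[\LF(p)..\LF(q)]$. If there
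are no such rows, it is empty.
\item[(F3)] If $\alpha$ has the nonempty range $[sp..ep]$, then
$\LCP[sp]<|\alpha|\le\LCP[i]$ for all $sp<i\le ep$.
\end{description}

A pattern $P[1..m]$ with a $\$$ before its last position does not occur in $T$,
and we discard it in $O(m)$ time. Any other pattern occurs exactly at the
positions $\SA[sp..ep]$, where $[sp..ep]$ is its range. {\em Backward search}
\cite{FM05} finds that range by starting from $[1..n]$, the range of the empty
string, and applying (F2) with $c=P[m],\ldots,P[1]$.

\subsection{Move Structures}

Consider a partition of $[1..n]$ into intervals, called {\em blocks} and numbered
$1,2,\ldots$ in order. The {\em head} of a block is its first element, and the
{\em handle} of $i$ is the pair formed by $i$ and the number of its block. The
partition {\em fits} a permutation $\pi$ if $\pi(i)=\pi(i-1)+1$ whenever $i$ is
not a head. The image of each block under $\pi$ is then an interval.

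\begin{lemma}[\cite{NT21}] \label{lem:move}
A partition into $t$ blocks that fits $\pi$ can be refined into at most $2t$
blocks so that, with $O(t)$ words, the handle of $i$ yields the handle of
$\pi(i)$ in constant time.
\end{lemma}
\begin{proof}
While the image of some block contains four or more heads, we split that block by
making the preimage of the third one a new head. Call a block {\em full} if its
image contains at least two heads. A split replaces one full block by two, and
the other full blocks stay full, so after $u$ splits there are at least $u$ full
blocks. Their images are disjoint and there are $t+u$ heads. Hence $2u\le t+u$,
and the process ends after at most $t$ splits.

For each final block we store its head $x$ and the handle of $\pi(x)$. If $i$ is
in that block, then $\pi(i)=\pi(x)+i-x$. At most three heads lie in
$[\pi(x)..\pi(i)]$, so we find the block of $\pi(i)$ by advancing at most three
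blocks from that of $\pi(x)$. \qed
\end{proof}

\section{Counting in Optimal Time} \label{sec:count}

In this section we carry out backward search in $O(m)$ time and $O(r)$ words.
Lemma~\ref{lem:grow} bounds how much an $\LCP$ value can grow in one step.
Lemma~\ref{lem:first} finds the row $p$ of (F2), at a cost that is paid by a
decrease of $\LCP[sp]$. Theorem~\ref{thm:count} adds up these costs.

By (F1), the runs of $L$ fit $\LF$. We refine them with Lemma~\ref{lem:move} into
at most $2r$ blocks of rows. Each block holds copies of a single symbol $c$, which
we store; we call it a {\em $c$-block}.

\begin{definition}
The {\em depth} $d(k)$ of block $k$ is the minimum of $\LCP[i]$ over its rows $i$.
The {\em parent} of a block $k>1$ is the largest $k'<k$ with $d(k')<d(k)$.
\end{definition}

Parents exist because block $1$ is the only one of depth $-1$.

\begin{definition}
A {\em $c$-gap} is a maximal nonempty interval of blocks that contains no
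$c$-block and is immediately followed by one. Its {\em threshold} is the last of
its blocks of minimum depth.
\end{definition}

We store the parents in an array. We also store a hash table $H$ that, for every
symbol $c$ and every $c$-gap with threshold $b$, maps $(b,c)$ to the $c$-block that
follows the gap. These keys are distinct because the $c$-gaps are disjoint. Each
entry points to the start of a different run, so there are fewer than $r$ entries.
Neither the depths nor $\LCP$ are stored.

Given the handles of $sp$ and $ep$, the procedure $\first(sp,ep,c)$ is as follows.
\begin{enumerate}
\item Let $k$ be the block of $sp$. If it is a $c$-block, return $sp$.
\item While $(k,c)\notin H$ and $k>1$, replace $k$ by its parent.
\item If $(k,c)\in H$ and the head of block $H(k,c)$ lies in $[sp..ep]$, return
that head. Otherwise, fail.
\end{enumerate}
We call each iteration of line 2 a {\em hop}. The procedure takes constant time
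plus constant time per hop, and it knows the handle of the row it returns.

\begin{lemma} \label{lem:grow}
If $i\le p$ and $c=L[p]$ does not occur in $L[i..p-1]$, then
$\LCP[\LF(p)]\le\LCP[i]+1$.
\end{lemma}
\begin{proof}
If $p$ is the first occurrence of $c$ in $L$, then $\LF(p)$ is the first row that
starts with $c$, so $\LCP[\LF(p)]\le0\le\LCP[i]+1$. Otherwise, let $p'<i$ be the
previous occurrence. By (F1), rows $\LF(p)-1$ and $\LF(p)$ spell $c\,S_{p'}$ and
$c\,S_p$. Since $p'\le i-1<i\le p$, every common prefix of $S_{p'}$ and $S_p$ is
also one of $S_{i-1}$ and $S_i$, and so has length at most $\LCP[i]$. \qed
\end{proof}

\begin{lemma} \label{lem:first}
Let $[sp..ep]$ be the nonempty range of a string $\alpha$. If $c$ occurs in
$L[sp..ep]$, then $\first(sp,ep,c)$ returns the first row $p$ of the range with
$L[p]=c$, after at most
\[ \LCP[sp]+1-\LCP[\LF(p)] \]
hops. Otherwise it fails, after at most $\LCP[sp]+1$ hops.
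\end{lemma}
\begin{proof}
Let $k$ be the block of $sp$, so $d(k)\le\LCP[sp]$. Every hop lowers the depth by
at least 1 and no depth is below $-1$, so there are at most $\LCP[sp]+1$ hops. The
procedure only returns rows of the range that hold $c$. This settles the case where
$c$ does not occur.

If $p=sp$, line 1 returns it with no hops, and the claimed bound is nonnegative by
Lemma~\ref{lem:grow} with $i=p$.

Now let $p>sp$. Then $k$ belongs to a $c$-gap $G$, and $p$ is the head of the block
that follows $G$. Let $b$ be the threshold of $G$. The blocks of $G$ after $k$ lie
inside $[sp+1..ep]$, so by (F3) their depths are at least
$|\alpha|>\LCP[sp]\ge d(k)$. None of them has minimum depth in $G$, and therefore
$b\le k$.

Every block $k'$ with $b<k'\le k$ has $d(k')>d(b)$ by the choice of $b$, so its
parent lies in $[b..k'-1]$. Thus the loop cannot jump over $b$. It cannot stop
before $b$ either, because $b$ is the only block of $G$ that forms a key with $c$.
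Hence it stops at $b$, after at most $d(k)-d(b)\le\LCP[sp]-d(b)$ hops, and line 3
returns $p$.

Finally, let $i$ be a row of block $b$ with $\LCP[i]=d(b)$. The rows $[i..p-1]$ lie
in $G$, so Lemma~\ref{lem:grow} gives $d(b)\ge\LCP[\LF(p)]-1$. The bound follows.
\qed
\end{proof}

The other end of the range is symmetric. Reversing the order of the alphabet lists
the strings $S_i$ in exactly the opposite order, and $\LCP[i+1]$ takes the role of
$\LCP[i]$. The two lemmas do not depend on the order of the alphabet, and of the
blocks they only require that each holds a single symbol. We therefore build a
second parent array and a second hash table on the same blocks, read from the last
row to the first. The resulting procedure $\last(sp,ep,c)$ finds the row $q$ of
(F2), if it exists, after at most $\LCP[ep+1]+1-\LCP[\LF(q)+1]$ hops.

\begin{theorem} \label{thm:count}
For every text whose BWT has $r$ runs, there is an index of $O(r)$ words that finds
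the range of any pattern $P[1..m]$, and thus its number of occurrences, in $O(m)$
worst-case time.
\end{theorem}
\begin{proof}
We run backward search on the handles of $sp$ and $ep$. In each step we call
$\first$, and answer $0$ if it fails. Otherwise we also call $\last$, and apply
$\LF$ to the two rows with Lemma~\ref{lem:move}. This is correct by (F2), and takes
constant time per step apart from the hops.

Let $sp_j$ be the value of $sp$ after $j$ successful steps, so $\LCP[sp_0]=-1$. By
Lemma~\ref{lem:first}, the number of hops that $\first$ makes in those steps is at
most
\[ \sum_{i=0}^{j-1}\bigl(\LCP[sp_i]+1-\LCP[sp_{i+1}]\bigr)
   ~=~ j-(\LCP[sp_j]+1) ~\le~ j. \]
A failing step adds at most $\LCP[sp_j]+1$ hops and ends the search. In either case
$\first$ makes at most $m$ hops in total, and by symmetry so does $\last$. The index
consists of $O(1)$ words per block and two hash tables of fewer than $r$ entries.
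\qed
\end{proof}

\begin{table}[t]
\begin{center}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{l|c|c|cc|c|c|c|c|cc|cc}
Row    & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11 & 12 \\
$L$    & \tt i & \tt p & \tt s & \tt s & \tt m & \tt\$ & \tt p & \tt i
       & \tt s & \tt s & \tt i & \tt i \\
$\LCP$ & $-1$ & 0 & 1 & 1 & 4 & 0 & 0 & 1 & 0 & 2 & 1 & 3 \\
\hline
Block  & 1 & 2 & \multicolumn{2}{c|}{3} & 4 & 5 & 6 & 7
       & \multicolumn{2}{c|}{8} & \multicolumn{2}{c}{9} \\
Depth  & $-1$ & 0 & \multicolumn{2}{c|}{1} & 4 & 0 & 0 & 1
       & \multicolumn{2}{c|}{0} & \multicolumn{2}{c}{1} \\
Parent & -- & 1 & \multicolumn{2}{c|}{2} & 3 & 1 & 1 & 6
       & \multicolumn{2}{c|}{1} & \multicolumn{2}{c}{8}
\end{tabular}
\end{center}
\caption{The blocks of $T=\texttt{mississippi\$}$, where no run needs to be split.}
\label{tab:example}
\end{table}

As an illustration, in Table~\ref{tab:example} the range of {\tt is} is $[4..5]$.
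Blocks 1 to 3 form an {\tt m}-gap with threshold 1. To prepend {\tt m}, we start at
block 3, hop to 2 and to 1, and find $H(1,\texttt{m})=4$, whose head is row 5. As
$\LF(5)=6$, the two hops match the bound $\LCP[4]+1-\LCP[6]=2$.

\section{Locating in Optimal Time} \label{sec:locate}

In this section we list $\SA[sp..ep]$ in constant time per cell.
Lemma~\ref{lem:phi} lets us go from each cell to the next one, and
Theorem~\ref{thm:main} obtains the first cell during the search. Let $\phi^{-1}$ be
the permutation of text positions given by $\phi^{-1}(\SA[i])=\SA[i+1]$ for $i<n$
and $\phi^{-1}(\SA[n])=\SA[1]$.

\begin{lemma}[\cite{KMP09,GNP17}] \label{lem:phi}
There is a partition of the text positions into $r$ blocks that fits $\phi^{-1}$.
\end{lemma}
\begin{proof}
We take as heads the positions $\SA[i]$ such that row $i$ ends a run. Position 1 is
one of them, because $\$$ forms a run by itself. If $x=\SA[i]$ is not a head, then
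$L[i]=L[i+1]\ne\$$. So $\SA[i]$ and $\SA[i+1]$ both exceed 1, and
$\LF(i+1)=\LF(i)+1$ by (F1). Since $x-1=\SA[\LF(i)]$, we get
\[ \phi^{-1}(x-1)=\SA[\LF(i)+1]=\SA[\LF(i+1)]=\SA[i+1]-1=\phi^{-1}(x)-1, \]
as required. \qed
\end{proof}

We refine this partition with Lemma~\ref{lem:move}, and handles of text positions
refer to the refined partition. Note that the handle of $x$ gives that of $x-1$ in
constant time: the block changes only if $x$ is a head, and then it becomes the
cyclically preceding one. We can now prove the main result.

\begin{theorem} \label{thm:main}
For every text $T[1..n]$ over an integer alphabet whose BWT has $r$ runs, there is
an index of $O(r)$ words that counts the occurrences of any pattern $P[1..m]$ in
$O(m)$ time and then reports their $\occ$ positions in $O(\occ)$ further time. Both
bounds hold in the worst case.
\end{theorem}
\begin{proof}
For each block of rows, with head $p$, we store the handle of $\SA[p]$. During the
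search of Theorem~\ref{thm:count} we maintain the handle of $\SA[sp]$. At the start
it is stored, because $sp=1$ is a head. In each step, $\first$ returns a row $p$
that is either $sp$ or a head, so we know the handle of $\SA[p]$. The new value of
$\SA[sp]$ is $\SA[\LF(p)]=\SA[p]-1$, whose handle follows in constant time.

If the search succeeds, we report $\SA[sp]$ and apply $\phi^{-1}$ another $ep-sp$
times, reporting each result. By Lemmas~\ref{lem:move} and~\ref{lem:phi}, each
application takes constant time, and the added space is $O(r)$ words. \qed
\end{proof}

The space and times of Theorem~\ref{thm:main} are within those of (A), for every
$s\ge1$, and within those of (B). Both statements therefore follow, for every
alphabet size, from this one index.

\begin{thebibliography}{99}

\bibitem{BGI20}
H.~Bannai, T.~Gagie, and T.~I.
Refining the $r$-index.
{\em Theoretical Computer Science}, 812:96--108, 2020. arXiv:1802.05906.

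\bibitem{BN14}
D.~Belazzougui and G.~Navarro.
Alphabet-independent compressed text indexing.
{\em ACM Transactions on Algorithms}, 10(4), 2014.

\bibitem{BN15}
D.~Belazzougui and G.~Navarro.
Optimal lower and upper bounds for representing sequences.
{\em ACM Transactions on Algorithms}, 11(4), 2015.

\bibitem{BGMNS24}
N.~K. Brown, T.~Gagie, G.~Manzini, G.~Navarro, and M.~Sciortino.
Faster run-length compressed suffix arrays.
arXiv:2408.04537, 2024.

\bibitem{BW94}
M.~Burrows and D.~Wheeler.
A block-sorting lossless data compression algorithm.
Technical Report 124, Digital Equipment Corporation, 1994.

\bibitem{FM05}
P.~Ferragina and G.~Manzini.
Indexing compressed text.
{\em Journal of the ACM}, 52(4):552--581, 2005.

\bibitem{FKS84}
M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi.
Storing a sparse table with $O(1)$ worst case access time.
{\em Journal of the ACM}, 31(3):538--544, 1984.

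\bibitem{Gag26}
T.~Gagie.
More RLBWT tricks.
arXiv:2609.40299, 2026.

\bibitem{GNP17}
T.~Gagie, G.~Navarro, and N.~Prezza.
Optimal-time text indexing in BWT-runs bounded space.
arXiv:1705.10382, 2017. Conference version in {\em Proc. SODA}, pages 1459--1477,
2018. Theorem numbers refer to the arXiv version.

\bibitem{GNP20}
T.~Gagie, G.~Navarro, and N.~Prezza.
Fully functional suffix trees and optimal text searching in BWT-runs bounded space.
{\em Journal of the ACM}, 67(1), 2020. arXiv:1809.02792.

\bibitem{KMP09}
J.~K\"arkk\"ainen, G.~Manzini, and S.~J. Puglisi.
Permuted longest-common-prefix array.
In {\em Proc. CPM}, pages 181--192, 2009.

\bibitem{MNSV10}
V.~M\"akinen, G.~Navarro, J.~Sir\'en, and N.~V\"alim\"aki.
Storage and retrieval of highly repetitive sequence collections.
{\em Journal of Computational Biology}, 17(3):281--308, 2010.

\bibitem{NT21}
T.~Nishimoto and Y.~Tabei.
Optimal-time queries on BWT-runs compressed indexes.
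In {\em Proc. ICALP}, LIPIcs 198, article 101, 2021. arXiv:2006.05104.

\bibitem{OGK10}
E.~Ohlebusch, S.~Gog, and A.~K\"ugel.
Computing matching statistics and maximal exact matches on compressed full-text
indexes.
In {\em Proc. SPIRE}, pages 347--358, 2010.

\bibitem{PP18}
A.~Policriti and N.~Prezza.
LZ77 computation based on the run-length encoded BWT.
{\em Algorithmica}, 80(7):1986--2011, 2018.

\bibitem{MONI}
M.~Rossi, M.~Oliva, B.~Langmead, T.~Gagie, and C.~Boucher.
MONI: A pangenomic index for finding maximal exact matches.
{\em Journal of Computational Biology}, 29(2):169--187, 2022.

\bibitem{Wei73}
P.~Weiner.
Linear pattern matching algorithms.
In {\em Proc. 14th Symposium on Switching and Automata Theory}, pages 1--11, 1973.

\end{thebibliography}

\end{document}
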